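\documentclass[envcountsame,oribibl]{llncs}
\usepackage{amsmath,amsfonts}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}

\title{Hilbert's Tenth Problem in three unknowns is undecidable
over a function field of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Hilbert's Tenth Problem in three unknowns}
\institute{}

\maketitle

\begin{abstract}
We construct a curve $X$ over $\Q(s)$ with the following property.
If $k$ is any field of characteristic~$0$,
and $K$ is the function field of $X$ over $k((s))$,
then no algorithm decides whether a polynomial equation
in three unknowns has a solution in $K$,
or whether a smooth projective surface has a $K$-point.
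\end{abstract}

\section{Introduction}
\label{introduction}

A set of integers is {\em listable} if some algorithm enumerates it.
By the theorem of M.~Davis, H.~Putnam, J.~Robinson
and Yu.~Matiyasevich~\cite{dpr,matiyasevich},
each listable set has the form
	$$\{\, m \in \Z : (\exists x_1,\dots,x_n \in \Z) \;
	p(m,x_1,\dots,x_n)=0 \,\}$$
for a polynomial $p$ with integer coefficients.
Some listable sets have an undecidable membership problem,
so the algorithm requested in Hilbert's Tenth Problem does not exist.

One can pose the problem over any commutative ring $R$.
When $R$ is uncountable, the coefficients of the input
are taken from a fixed finitely generated subring or subfield.
Most negative answers have come from elliptic curves.
J.~Denef~\cite{denef1978} used a curve of rank one to treat $\R(t)$,
and K.~Kim and F.~Roush~\cite{kim-roush} combined elliptic curves
with quadratic forms to treat $\C(t_1,t_2)$.
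These methods were carried over to function fields of curves
over real and $p$-adic fields
by L.~Moret-Bailly~\cite{moretbailly}
and (in the $p$-adic case) K.~Eisentr\"ager~\cite{eisentraeger},
and to function fields over valued fields such as $\C((s))$
by J.~Demeyer~\cite{demeyer};
see also~\cite{bdd}.

For rings of integers of number fields,
B.~Poonen~\cite{poonen} showed that it is enough to find
elliptic curves whose rank stays equal to one in a given extension.
Variants of his criterion were verified
by P.~Koymans and C.~Pagano~\cite{koymans-pagano}
and by L.~Alp\"oge, M.~Bhargava, W.~Ho and A.~Shnidman~\cite{abhs},
which settled the problem for all these rings.
Recent preprints announce a negative answer over $\Q$~\cite{openai},
over every number field~\cite{bhargava-burungale},
and over every rational function field
of positive characteristic~\cite{fehm}.

Once the answer over $R$ is known to be negative,
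one wants to know how many unknowns are needed.
Geometrically, this asks for the dimension
in which the existence of points becomes undecidable.
Curves are expected to be tractable,
and over the natural numbers it is an old conjecture
that undecidability begins with three unknowns, that is, with surfaces:
see~\cite{matiyasevich-robinson} and~\cite{sun2021}.
Z.-W.~Sun~\cite{sun2026} reports that five unknowns suffice over $\Z$,
by work of Sun and Xie, and obtains the bound $27$ over $\Q$.
Diophantine definitions with few unknowns over global fields
are studied further in~\cite{ten} and~\cite{three}.

We prove undecidability in three unknowns
over a function field of characteristic~$0$.
We know of no earlier result of this kind for such a field.
The result falls short of what one would like in two ways.
The constant field is a field of Laurent series,
so our field is not finitely generated,
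and we obtain nothing about surfaces over number fields
or their rings of integers.
Also, the curve is one that we construct for the purpose,
and not the projective line.

\section{Hilbert's Tenth Problem in three unknowns}
\label{threeunknowns}

Let $k$ be a field of characteristic~$0$, and let $F=k((s))$.
If $X$ is a smooth, projective, geometrically connected curve over $\Q(s)$,
we write $K_0=\Q(s)(X)$ and $K=F(X)$.
The finitely generated field $K_0$ serves as the field of coefficients.
For $c \in K$, let $S_c$ be the affine surface
\begin{equation}
\label{equation}
	\left( (y^2-sz^2-c)(1-s^3x^6) - x \right)^2
	= s^6 \left( s^9x^3+s^3x+1 \right).
\end{equation}
We will see in Section~\ref{coordinates} that $S_c$
is a geometrically integral conic bundle over an open subset
of an elliptic curve.

\begin{theorem}
\label{main}
Let $W \subseteq \Z$ be listable.
There exist a smooth, projective, geometrically connected curve $X$
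over $\Q(s)$ and elements $a,b \in K_0$
such that for every field $k$ of characteristic~$0$ and every $m \in k$,
the following are equivalent:
\begin{enumerate}
\item[(i)] $m \in W$.
\item[(ii)] Equation~\eqref{equation} with $c=a+mb$
has a solution $(x,y,z) \in K^3$.
\item[(iii)] A smooth projective model of $S_{a+mb}$ has a $K$-point.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{squares} through~\ref{definition}.
Here is the consequence for Hilbert's Tenth Problem.

\begin{corollary}
There is a curve $X$ over $\Q(s)$ such that
for every field $k$ of characteristic~$0$,
both of the following problems are undecidable:
\begin{enumerate}
\item Given $f \in K_0[x,y,z]$, decide whether $f$ has a zero in $K^3$.
\item Given a smooth, projective, geometrically integral surface over $K_0$,
decide whether it has a $K$-point.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to a set $W$ with undecidable membership problem,
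and let $m$ run through $\Z$.
For the second problem,
recall that resolution of singularities is effective in characteristic~$0$.
\qed
\end{proof}

One dimension of the surface is spent on an elliptic curve $E$
such that $E(K)/E(F)$ has large rank,
so that a single point stores many integers.
At one valuation of $K$,
these integers appear together as the coefficients of a polynomial
in the residue field $k(T)$.
An arbitrary system of diophantine equations can be expressed
by requiring this polynomial to be a square.
The other dimension is spent on a conic
that imposes this requirement and no other.

Several ingredients are borrowed.
Reading an integer $n$ from the first-order expansion of a multiple $nP$
is Denef's idea~\cite{denef1978}.
The use of a quadratic form to detect a square in a residue field
comes from~\cite{kim-roush} and~\cite{demeyer}.
To control $E(K)$ we use the specialization argument
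of J.-P.~Serre and R.~Noot~\cite{noot},
as Moret-Bailly did in~\cite{moretbailly}.
The function $g$ of Section~\ref{coordinates}
is modeled on S.~Kochen's operator~\cite{kochen}.

\subsection{Preliminaries on listable sets and squares of polynomials}
\label{squares}

\begin{lemma}
\label{onesquare}
Let $W \subseteq \Z$ be listable.
There exist $r \ge 2$ and polynomials $A,B,L_1,\dots,L_r \in \Z[T]$,
with $L_1=T$, such that the group $\Lambda=\Z L_1+\dots+\Z L_r$
has the following properties.
\begin{enumerate}
\item If $m \in W$, then $A+mB+L$ is a square in $\Z[T]$
for some $L \in \Lambda$.
\item If $k$ is a field of characteristic~$0$,
and $A+mB+L+\gamma$ is a square in $k(T)$
for some $m,\gamma \in k$ and $L \in \Lambda$, then $m \in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a diophantine definition of $W$.
Following Skolem, introduce new unknowns for products
until all the equations have degree at most~$2$, and then homogenize.
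This gives $\nu \ge 2$ and finitely many quadratic forms
$q_l=\sum_{i,j=0}^{\nu} c_{lij} x_i x_j$ with $c_{lij} \in \Z$
such that $m \in W$ if and only if the $q_l$ have a common zero
in $\Z^{\nu+1}$ with $x_0=1$ and $x_1=m$.

Let $e_i=2^{i+1}$ and $D=2e_\nu+1$.
The sum $e_i+e_j$ is at least~$4$,
and it determines the unordered pair $\{i,j\}$.
Define
	$$A=T^{2D}+2T^{D+e_0}, \qquad B=2T^{D+e_1}.$$
Let $\Lambda$ be the group of all polynomials
	$$L = nT + 2T^D \sum_{i=2}^{\nu} x_i T^{e_i}
	+ \sum_{i,j=0}^{\nu} y_{ij} T^{e_i+e_j},$$
where $n$, the $x_i$, and the $y_{ij}=y_{ji}$ are integers
satisfying $\sum_{i,j} c_{lij} y_{ij}=0$ for every $l$.
It is free of some finite rank $r \ge 2$,
and has $\Z T$ as a direct summand,
so it has a basis $L_1,\dots,L_r$ with $L_1=T$.

Given $m$, $L$ and $\gamma$, put $x_0=1$, $x_1=m$, and
	$$G=\sum_{i=0}^{\nu} x_i T^{e_i}, \qquad
	H=\gamma+nT+\sum_{i,j=0}^{\nu} y_{ij} T^{e_i+e_j}.$$
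Then
	$$A+mB+L+\gamma = (T^D+G)^2 + (H-G^2).$$
If $m \in W$, let $(x_i)$ be a corresponding common zero of the $q_l$,
and take $y_{ij}=x_ix_j$ and $n=\gamma=0$.
Then $H=G^2$, which proves statement~1.

Under the hypothesis of statement~2, $A+mB+L+\gamma=Q^2$
for some monic $Q \in k[T]$ of degree $D$.
So
	$$(Q-T^D-G)(Q+T^D+G)=H-G^2.$$
The second factor on the left has degree $D$,
while the right side has degree less than $D$.
Hence $H=G^2$, and so $y_{ij}=x_ix_j$ for all $i$ and $j$.
In particular $m=y_{01}$ is an integer,
and $(x_i)$ is a common zero of the $q_l$.
Thus $m \in W$.
\qed
\end{proof}

Fix $W$ and these polynomials for the rest of the paper,
and let $d$ be the largest of the degrees of the $L_i$.

\subsection{Norms from inequalities in $K$}
\label{norms}

In this subsection and the next,
$X$ is any smooth, projective, geometrically connected curve over $\Q(s)$.
Since $F$ is algebraically closed in $K$,
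the element $s$ is not a square in $K$.

Valuations denoted by $|\;|$ are written multiplicatively,
and may have any rank.
Call a valuation $|\;|$ of $K$ {\em anisotropic}
if it is trivial on $\Q$, satisfies $|s|<1$, and satisfies
\begin{equation}
\label{anisotropic}
	|y^2-sz^2| = \max\{\, |y|^2, \, |s|\,|z|^2 \,\}
	\qquad \text{for all $y,z \in K$.}
\end{equation}

We need the following local-global principle.

\begin{proposition}
\label{localglobal}
Let $M$ be the function field of a smooth, projective,
geometrically integral curve over a complete discretely valued field
whose residue characteristic is not~$2$.
Let $q$ be a nondegenerate quadratic form over $M$
in at least three variables.
If $q$ has a nontrivial zero in the completion $M_v$
for every discrete valuation $v$ of $M$ of rank one,
then $q$ has a nontrivial zero in $M$.
\end{proposition}

\begin{proof}
This is Theorem~3.1 of~\cite{ctps}.
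\qed
\end{proof}

\begin{lemma}
\label{normlemma}
Let $\rho \in K^\times$.
If $|\rho-1|<1$ for every anisotropic valuation of $K$,
then $\rho=y^2-sz^2$ for some $y,z \in K$.
\end{lemma}

\begin{proof}
Let $v: K^\times \rightarrow \Z$ be a discrete valuation.
Each element of $1+sk[[s]]$ is an $n$th power in $F$ for every $n$,
so $v$ vanishes on $1+sk[[s]]$.
It follows that $v \ge 0$ on $sk[[s]]$.
If $\alpha \in k[[s]]^\times$, then $v(s\alpha^n) \ge 0$ for all $n \in \Z$,
so $v(\alpha)=0$.
Thus either $v(s)>0$, or $v$ is trivial on $F$.

In both cases, $K_v$ has a henselian valuation $|\;|$
that is trivial on $\Q$ and satisfies $|s|<1$.
In the first case we take $v$ itself.
In the second, the residue field of $v$ is a finite extension of $F$,
and we compose $v$ with the complete valuation of that field.
Every $\alpha \in K_v$ with $|\alpha-1|<1$ is then a square in $K_v$.

If~\eqref{anisotropic} fails for some $y,z \in K$,
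then $y$ and $z$ are nonzero and $|sz^2/y^2-1|<1$,
so $s$ is a square in $K_v$.
Otherwise $|\;|$ restricts to an anisotropic valuation of $K$,
so $\rho$ is a square in $K_v$.
Either way, the form $y^2-sz^2-\rho w^2$ has a nontrivial zero in $K_v$.
By Proposition~\ref{localglobal} it has one in $K$,
and $w \ne 0$ there because $s$ is not a square in $K$.
\qed
\end{proof}

\subsection{Coordinates of points on an elliptic curve}
\label{coordinates}

Let $E \subset \PP^2$ be the smooth cubic over $\Q$ with affine equation
	$$\eta^2=\xi^3+\xi+1.$$
As the identity of $E$ we take the point $O=(0,1)$,
and not the point $\infty$ at infinity.
The function $\xi$ is a local parameter at $O$.
The $j$-invariant $6912/31$ is not an integer,
so the geometric endomorphism ring of $E$ is $\Z$.

\begin{lemma}
\label{formalgroup}
Let $|\;|$ be a valuation of $K$ that is trivial on $\Q$,
and let $\delta<1$ be an element of its value group.
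Then
	$$E_\delta := \{\, P \in E(K)-\{\infty\} :
	|\xi(P)| \le \delta \text{ and } |\eta(P)-1|<1 \,\}$$
is a subgroup of $E(K)$.
If $P=\sum n_i P_i$ with $n_i \in \Z$ and $P_i \in E_\delta$, then
	$$\left| \xi(P) - \sum n_i \, \xi(P_i) \right| \le \delta^2.$$
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of the local ring
of the $\Q$-variety $E \times E$ at $(O,O)$.
It is generated by the functions sending $(P,P')$ to $\xi(P)$ and to $\xi(P')$.
The function $\eta(P-P')-1$ lies in $\mathfrak m$,
and the function $\xi(P-P')-\xi(P)+\xi(P')$ lies in $\mathfrak m^2$.
Evaluation at a pair of points of $E_\delta$
maps the local ring into the valuation ring,
and maps $\mathfrak m$ to elements of value at most $\delta$.
Therefore $E_\delta$ is closed under subtraction,
and $\xi$ is additive on $E_\delta$
modulo elements of value at most $\delta^2$.
\qed
\end{proof}

Define rational functions on $E$ over $\Q(s)$ by
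	$$x=\frac{\xi}{s^3}, \qquad g=\frac{x+s^3\eta}{1-s^3x^6}.$$
We have $g(\infty)=0$.
The denominator $1-s(sx^3)^2$ has no zero in $K$,
so $g$ is regular at every point of $E(K)$.

Equation~\eqref{equation} has no geometric solution with $s^3x^6=1$:
such an $x$ is algebraic over $\Q(s)$,
and the two sides would have $s$-adic orders $-1$ and~$6$.
Writing $s^3\eta$ for the expression that is squared
on the left of~\eqref{equation},
we identify $S_c$ with the surface
\begin{equation}
\label{conicbundle}
	y^2-sz^2=c+g(P),
\end{equation}
where $P$ ranges over the affine points of $E$ with $s^3x^6 \ne 1$.
Since $g$ is not constant, this surface is geometrically integral.
It is smooth wherever $c+g(P) \ne 0$.

\begin{lemma}
\label{gbounds}
Let $|\;|$ be an anisotropic valuation of $K$,
let $P \in E(K)-\{\infty\}$, and write $x=x(P)$.
Then:
\begin{enumerate}
\item $|g(P)| \le |s|^{-1}$.
\item If $|x| \ge |s|^{-1}$, then $|g(P)|<1$.
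\item $|g(P)-x| \le |s|^3 \max\{1,|x|\}^7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta=|1-s^3x^6|$.
By~\eqref{anisotropic}, $\Delta=\max\{1,|s|^3|x|^6\}$.
The equation of $E$ gives
$|\eta(P)| \le \max\{1,|s^3x|^6\} \le \Delta$.
Hence
	$$\left| g(P) - \frac{x}{1-s^3x^6} \right| \le |s|^3.$$
If $|x| \le |s|^{-1}$, then $|x|/\Delta \le |s|^{-1}$.
If $|x| \ge |s|^{-1}$, then $|x|/\Delta \le |s|^{-3}|x|^{-5} \le |s|^2$.
This proves statements 1 and~2.
Statement~3 follows from
	$$\frac{x}{1-s^3x^6} - x = \frac{s^3x^7}{1-s^3x^6}$$
and $\Delta \ge 1$.
\qed
\end{proof}

\subsection{The curve $X$}
\label{curve}

Let $p_1,\dots,p_r: E^r \rightarrow E$ be the projections,
and let $(\xi_i,\eta_i)$ be the coordinates of $p_i$.
Let $V$ be the group of polynomials in
$\Z[\xi_1,\eta_1,\dots,\xi_r,\eta_r]$
of degree at most $d$ in each pair $(\xi_i,\eta_i)$.
After homogenization, the elements of $V \otimes \Q$ define
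the hyperplane sections of $E^r$ in a Segre--Veronese embedding.
Consider the affine space over $\Q$ whose integer points
are the tuples $(G_2,\dots,G_r) \in V^{r-1}$.
Let $U$ be the open subset over which the $r-1$ hyperplanes
cut out a smooth curve in $E^r$.
By the theorems of Bertini and Lefschetz,
$U$ is nonempty and these curves are geometrically connected.

Call such a curve $Y$ {\em good} if, over an algebraic closure
of its ground field,
every morphism $Y \rightarrow E$ is the sum of a constant
and an integer combination of $p_1,\dots,p_r$.
Equivalently, the $p_i$ generate the group of geometric homomorphisms
$\Jac Y \rightarrow E$.
This property is unaffected by extension of the ground field.

\begin{lemma}
\label{genericgood}
The curve corresponding to the generic point of $U$ is good.
\end{lemma}

\begin{proof}
We use the Lefschetz theory in Chapters 1--3 of~\cite{voisin}.
Choose $G_2,\dots,G_r$ with algebraically independent complex coefficients.
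Let $Y$ be their curve,
and let $Z$ be the smooth surface cut out by $G_2,\dots,G_{r-1}$.
(If $r=2$, then $Z=E^2$.)
By the Lefschetz hyperplane theorem, $H^1(E^r,\Z)=H^1(Z,\Z)$,
and this group injects into $H^1(Y,\Z)$ with torsion-free cokernel.

Let $f:Y \rightarrow E$ be a morphism.
The hyperplane $G_r$ is generic over a field of definition of $Z$.
So the homomorphism $\Jac Y \rightarrow E$ induced by $f$
spreads out over a finite \'etale cover of a dense open subset
of the space of hyperplane sections of $Z$.
Consequently each class $\alpha \in f^*H^1(E,\Q)$
is fixed by a subgroup of finite index in the monodromy group.

For every vanishing cycle $\beta$ of a Lefschetz pencil,
the monodromy group contains the transformation
$\alpha \mapsto \alpha \pm \langle \alpha,\beta \rangle \beta$.
A class fixed by a nonzero power of this transformation
is orthogonal to $\beta$.
The classes orthogonal to all vanishing cycles
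are exactly those coming from $H^1(Z,\Q)$.
Hence $f^*$ factors through a morphism of Hodge structures
$H^1(E,\Z) \rightarrow H^1(E^r,\Z)$.
This morphism is induced by a homomorphism $E^r \rightarrow E$,
which has the form $\sum n_i p_i$ because $\End E=\Z$.
Then $f-\sum n_i p_i$ induces zero on $H^1$, so it is constant on $Y$.
\qed
\end{proof}

\begin{lemma}
\label{integergood}
Some tuple $(G_2,\dots,G_r) \in V^{r-1}$ lies in $U$
and defines a good curve.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the product of $E$
with the Jacobian of the universal curve over $U$.
Fix a prime $\ell$, and let $\Gamma$ be the image of $\pi_1(U)$
acting on the $\ell$-adic Tate module of $\mathcal A$.
By Section~10.6 of~\cite{serre},
for all $u \in U(\Q)$ outside a thin set,
the image of the absolute Galois group of $\Q$
on the Tate module of $\mathcal A_u$ is all of $\Gamma$.
By Hilbert's irreducibility theorem,
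we can choose such a $u$ with integer coordinates.

For an abelian variety over a finitely generated field of characteristic~$0$,
Faltings' theorem (Chapter~VI of~\cite{faltings})
identifies the geometric endomorphism ring, tensored with $\Q_\ell$,
with the algebra of endomorphisms of the rational Tate module
that commute with some open subgroup of the Galois image.
So the geometric endomorphism rings of the generic fiber of $\mathcal A$
and of $\mathcal A_u$ have equal rank.
The specialization map between them is injective.
Its cokernel is torsion-free,
since an endomorphism is divisible by $n$
if and only if it kills the $n$-torsion.
Hence it is bijective.
In particular, every geometric homomorphism from the Jacobian at $u$ to $E$
is a specialization, and Lemma~\ref{genericgood} applies.
\qed
\end{proof}

Fix such a tuple, and define $R_2,\dots,R_r \in V$ by
$G_i=\xi_i-L_i(\xi_1)-R_i$.
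Put $u_i=\xi_i/s^3$ and $t=u_1$.
We define $X \subset E^r$ over $\Q(s)$ by the equations
\begin{equation}
\label{Xequations}
	u_i = L_i(t) + s^3 R_i(\xi_1,\eta_1,\dots,\xi_r,\eta_r)
	\qquad (2 \le i \le r),
\end{equation}
regarded as hyperplanes in $V \otimes \Q(s)$.
Because $L_1=T$, equation~\eqref{Xequations} holds for $i=1$ too
if we set $R_1=0$.

\begin{lemma}
\label{mordellweil}
The curve $X$ is smooth and geometrically connected, and
	$$E(K)=E(F)+\Z p_1+\dots+\Z p_r.$$
\end{lemma}

\begin{proof}
The equations~\eqref{Xequations} have coefficients in $\Z[s,1/s]$,
and at $s=1$ they become $G_i=0$.
Since $U$ is open, they define a point of $U(\Q(s))$.
Specialization of homomorphisms of abelian varieties at $s=1$ is injective,
and the curve at $s=1$ is good, so $X$ is good.
An element of $E(K)$ is a morphism $X_F \rightarrow E_F$.
It differs from some $\sum n_i p_i$ by a constant morphism,
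which is necessarily defined over $F$.
\qed
\end{proof}

\begin{lemma}
\label{embedding}
There is an $F$-embedding $K \rightarrow k(T)((s))$
under which, for every $i$,
	$$u_i \in L_i(T)+s^3 k(T)[[s]]
	\qquad \text{and} \qquad
	\eta_i \in 1+s^3 k(T)[[s]].$$
The valuation $|\;|_0$ of $K$ induced by the $s$-adic valuation
is anisotropic.
\end{lemma}

\begin{proof}
Set $u_1=T$.
Consider the $r-1$ equations~\eqref{Xequations}, with $\xi_i=s^3u_i$,
together with the $r$ equations $\eta_i^2=1+s^3u_i+s^9u_i^3$,
as a system in the unknowns $u_2,\dots,u_r,\eta_1,\dots,\eta_r$.
Modulo $s^3$ it has the solution $u_i=L_i(T)$, $\eta_i=1$,
at which the Jacobian determinant is a unit.
Hensel's lemma lifts this to a solution in $k(T)[[s]]$.
Since $T$ is transcendental over $F$,
the resulting point of $X_F$ is the generic point,
and so it gives the embedding.
(This shows also that the $\xi_i$ and $\eta_i$ define elements of $K$.)
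Finally, \eqref{anisotropic} holds because for nonzero $y$ and $z$,
the $s$-adic order of $y^2$ is even and that of $sz^2$ is odd.
\qed
\end{proof}

\subsection{Diophantine definition of $W$ with three unknowns}
\label{definition}

List the $2r$ elements $u_i$ and $(\eta_i-1)/s^3$ of $K_0$
as $\theta_1,\dots,\theta_{2r}$.
Let $e=d+4$, and define
	$$\phi_0=1, \qquad
	\phi_j=\phi_{j-1}^2-s\,\theta_j^{2e} \quad (1 \le j \le 2r), \qquad
	\phi=\phi_{2r}.$$
The elements of $K_0$ in Theorem~\ref{main} will be
	$$a=A(t)-s\phi^2, \qquad b=B(t).$$
Neither they nor $X$ depend on $k$.
The term $s\phi^2$ is negligible at $|\;|_0$.
Its purpose is to be larger, at every anisotropic valuation,
than the error made in replacing $g(P)$ by a polynomial in $t$.

\begin{lemma}
\label{estimate}
Let $n_1,\dots,n_r \in \Z$, and put $P=\sum n_i p_i$ and $L=\sum n_i L_i$.
Then for every anisotropic valuation of $K$,
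	$$|g(P)-L(t)| < |s| \, |\phi|^2.$$
\end{lemma}

\begin{proof}
Let $\mu=\max\{1,|\theta_1|,\dots,|\theta_{2r}|\}$.
By~\eqref{anisotropic},
	$$|\phi_j|=\max\{\, |\phi_{j-1}|^2, \, |s|\,|\theta_j|^{2e} \,\}.$$
So the sequence $|\phi_j|$ starts at~$1$ and is nondecreasing.
It follows that $|\phi| \ge 1$ and $|\phi| \ge |s| \mu^{2e}$.
Thus $|s|\,|\phi|^2 \ge |s|^2\mu^{2e}$, and it is enough to prove
\begin{equation}
\label{goal}
	|g(P)-L(t)| \le |s|^3 \mu^{2e}.
\end{equation}

Suppose first that $\mu \ge |s|^{-1}$.
By Lemma~\ref{gbounds}(1), or because $g(\infty)=0$,
we have $|g(P)| \le \mu$.
Also $|L(t)| \le \mu^d$.
So the left side of~\eqref{goal} is at most
$\mu^d \le |s|^3\mu^{d+3}$, as required.

Now suppose that $\mu<|s|^{-1}$.
Then $\delta:=|s|^3\mu$ is less than~$1$,
and $|\xi_i| \le \delta$ and $|\eta_i-1| \le \delta$ for all $i$.
So each $p_i$ lies in $E_\delta$.
By Lemma~\ref{formalgroup}, $P \in E_\delta$, and $x=x(P)$ satisfies
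	$$|x| \le \mu, \qquad
	\left| x-\sum n_i u_i \right| \le \delta^2 |s|^{-3} = |s|^3\mu^2.$$
The $\xi_i$ and $\eta_i$ lie in the valuation ring,
so \eqref{Xequations} gives $|\sum n_i u_i-L(t)| \le |s|^3$.
Lemma~\ref{gbounds}(3) gives $|g(P)-x| \le |s|^3\mu^7$.
Since $2e \ge 7$, these three bounds imply~\eqref{goal}.
\qed
\end{proof}

\begin{lemma}
\label{existence}
If $m \in W$, then $S_{a+mb}$ has a smooth $K$-point.
\end{lemma}

\begin{proof}
By Lemma~\ref{onesquare}, there are $L=\sum n_i L_i \in \Lambda$
and $Q \in \Z[T]$ with $A+mB+L=Q^2$.
Let $P=\sum n_i p_i$.
For the valuation $|\;|_0$ and $\delta=|s|_0^3$,
the points $p_i$ lie in $E_\delta$, so $P \ne \infty$.
Put
	$$h=a+mb+g(P), \qquad N=Q(t)^2-s\phi^2.$$
Then $h-N=g(P)-L(t)$.
At every anisotropic valuation,
Lemma~\ref{estimate} and~\eqref{anisotropic} give
	$$|h-N| < |s|\,|\phi|^2 \le |N|.$$
Applied to $|\;|_0$, this shows that $h$ and $N$ are nonzero.
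By Lemma~\ref{normlemma}, $h/N$ is a norm from $K(\sqrt{s})$.
So is $N$, and hence so is $h$.
Writing $h=y^2-sz^2$ gives a point of~\eqref{conicbundle},
and this point is smooth because $h \ne 0$.
\qed
\end{proof}

\begin{lemma}
\label{converse}
Let $m \in k$.
If $a+mb+g(P)=y^2-sz^2$ for some $P \in E(K)$ and $y,z \in K$,
then $m \in W$.
\end{lemma}

\begin{proof}
We use only the valuation $|\;|_0$,
whose value group is generated by $|s|_0$.
A bar denotes reduction to the residue field $k(T)$.
We claim that $|g(P)|_0 \le 1$ and that
\begin{equation}
\label{residue}
	\overline{g(P)}=L+\gamma
	\qquad \text{for some $L \in \Lambda$ and $\gamma \in k$.}
\end{equation}

If $P=\infty$, then $g(P)=0$.
If $P \ne \infty$ and $|x(P)|_0>1$, then $|x(P)|_0 \ge |s|_0^{-1}$,
so $\overline{g(P)}=0$ by Lemma~\ref{gbounds}(2).
In both cases~\eqref{residue} holds with $L=0$ and $\gamma=0$.

In the remaining case, $x=x(P)$ satisfies $|x|_0 \le 1$,
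and $\overline{g(P)}=\bar{x}$ by Lemma~\ref{gbounds}(3).
Here $\eta(P)$ reduces to $\pm 1$.
So one of the two points $(s^3x,\pm\eta(P))$, say $P'$,
lies in $E_\delta$ for $\delta=|s|_0^3$.
By Lemma~\ref{mordellweil}, $P'=C+\sum n_i p_i$
with $C \in E(F)$ and $n_i \in \Z$.
Since $E_\delta$ is a group containing the $p_i$, it contains $C$.
Hence $x(C) \in k[[s]]$.
Lemmas \ref{formalgroup} and~\ref{embedding} now give
	$$\bar{x} = \overline{x(C)} + \sum n_i \bar{u}_i
	= \overline{x(C)} + \sum n_i L_i,$$
which proves the claim.

By Lemma~\ref{embedding}, $|\theta_j|_0 \le 1$ for all $j$,
so $s\phi^2$ reduces to~$0$.
Therefore $y^2-sz^2$ lies in the valuation ring
and reduces to $A+mB+L+\gamma$.
Since $s$ is a uniformizer,
\eqref{anisotropic} forces $|y|_0 \le 1$ and $|z|_0 \le 1$.
Thus $A+mB+L+\gamma=\bar{y}^2$,
and Lemma~\ref{onesquare} shows that $m \in W$.
\qed
\end{proof}

\noindent
{\em Proof of Theorem~\ref{main}.}
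Let $c=a+mb$.
We use the Lang--Nishimura lemma:
if an integral variety has a smooth $K$-point
and admits a rational map to a proper variety,
then the latter has a $K$-point.
With Lemma~\ref{existence},
it shows that (i) implies both (ii) and~(iii).
By~\eqref{conicbundle} and Lemma~\ref{converse}, (ii) implies~(i).

Finally, assume~(iii).
Let $E' \subset E$ be the open set on which $g$ is regular,
and let $S'$ be the closure in $E \times \PP^2$ of the closed subscheme
	$$y^2-sz^2=(c+g(P)) \, w^2$$
of $E' \times \PP^2$.
There is a rational map from the smooth projective model of $S_c$ to $S'$,
so $S'$ has a $K$-point.
This point lies over some $P \in E(K)=E'(K)$,
and its coordinate $w$ is nonzero because $s$ is not a square in $K$.
Lemma~\ref{converse} then gives~(i).
\qed

\subsection{Questions}

\begin{enumerate}
\item Is Hilbert's Tenth Problem in three unknowns undecidable
over some finitely generated field of characteristic~$0$?
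Lemma~\ref{converse} applies to points over $K_0$.
But Lemma~\ref{existence} rests on Lemma~\ref{normlemma},
whose proof needs the constant field to be complete.

\item Can one take $X=\PP^1$?
Our argument needs an elliptic curve over $K$
with many independent nonconstant points
whose expansions at one valuation are prescribed.
We do not know how to find such points over $\C((s))(t)$.

\item For $k=\C$, is the problem in two unknowns decidable over $K$,
so that three is the least possible number?
We expect so, but have not proved it.
The delicate case is that of curves of genus one,
which leads to computing N\'eron--Severi groups of elliptic surfaces.
By~\cite{ptvl}, these groups are computable if the Tate conjecture holds.
\end{enumerate}

\end{document}
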